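\documentclass[12pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\bR}{\mathbb R}
\newcommand{\bW}{\mathbb W}

\begin{document}

\title[Images of tame map germs and of their strata]{Images of tame map germs,\\ and images of their strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Joi\c{t}a and Tib\u{a}r on tame real analytic map germs has two parts: the image and the discriminant are well-defined set germs, and so is the image of each stratum. We prove the first part in a few lines. We show that the second part, which is stated for Whitney (a)-stratifications, is false in that generality, and we prove it for Whitney (b)-stratifications by a short parity argument.
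\end{abstract}

\maketitle

\section{Introduction}

This note is about two assertions on an analytic map germ $G:(\bR^m,0)\to(\bR^p,0)$, $m\ge p>1$, which is tame with respect to a Whitney (a)-stratification of its source:

\medskip

(A). The images of the source and of $\Sing G$ are well-defined set germs.

(B). The image of every stratum is a well-defined set germ.

\medskip

Together they form the main theorem of Joi\c{t}a and Tib\u{a}r \cite[Theorem 4.5]{JT}. The blow-up $(a,t)\mapsto(a,at)$ shows what can go wrong without tameness. Near the origin, the image of the square $|a|,|t|<\e$ is the cone $|b|<\e|a|$ with its vertex, and this germ remembers $\e$.

One may ask: \emph{How little is needed to prove (A)? Does the same reasoning give (B)?}

Germs satisfying (A) were named \emph{nice} in \cite{ART}, and the case $\Sing G\subset G^{-1}(0)$ of (A) goes back to Massey \cite[Cor.~4.7]{Ma}. The only general proof known to us is the one in \cite{JT}; the theorem is recalled without proof in \cite[Theorem 2.9]{CT} and \cite[Theorem 2.3]{CJT}. That proof introduces the set of points which are nearest to the origin in their own fibre. It characterises the existence of an image germ through the closure of this set \cite[Lemma 4.7]{JT}, and then observes that such points lie in the Milnor set. We keep this last observation, which is due to Joi\c{t}a and Tib\u{a}r. Applied to one fibre at a time, it gives (A) at once, with no auxiliary set, no characterisation lemma and no sequences.

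For (B), the proof in \cite{JT} treats the closures of the strata and then appeals to a recursion on the dimension, which is not written out. This step cannot be completed, because \emph{assertion (B) is false as stated}. So we do not prove (B) in its printed generality. We prove it when the stratification is Whitney (b)-regular outside $G^{-1}(0)$. This covers the setting in which (B) is applied in \cite[Definition 2.11]{CT} and \cite[Definition 2.5]{CJT}.

Section \ref{s:tame} fixes the definitions. In Section \ref{s:crit} we prove (A) at full strength, and then the corrected form of (B). Section \ref{s:ex} contains the counterexample. No result of \cite{JT} is used.

\section{Germ images and tame map germs}\label{s:tame}

Let $G:(\bR^m,0)\to(\bR^p,0)$, $m\ge p>1$, be a non-constant analytic map germ. We write $\rho:=\|\cdot\|$, and $B_\e:=\{\rho<\e\}\subset\bR^m$.

\begin{definition}\cite{ART,JT}
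For a subset $K\subset\bR^m$, the image $G(K)$ is a \emph{well-defined set germ} if the germ of $G(K\cap B_\e)$ at $0$ is the same for all small enough $\e>0$. When this holds for $K=\bR^m$ and for $K=\Sing G$, the germ $G$ is called \emph{nice}, or a NMG.
\end{definition}

\subsection{The Milnor set}
As in \cite[\S 4.1]{JT}, a \emph{stratification of $G$} is the germ at $0$ of a finite semi-analytic Whitney (a)-stratification $\bW$ of $\bR^m$ with the following properties:
\begin{itemize}
\item the strata are connected and satisfy the frontier condition;
\item $G$ maps each stratum submersively onto its image, hence with constant rank;
\item $\Sing G$ is a union of strata, and the components of its complement are strata.
\end{itemize}

Let $x\ne0$ be a point of a stratum $V$. By the constant rank theorem, $V\cap G^{-1}(G(x))$ is a closed submanifold of $V$, with tangent space $\ker d_x(G_{|V})$ at $x$. The \emph{Milnor set} $M(G)$ consists of the origin and of the critical points of $\rho$ on these submanifolds:\footnote{In \cite{JT} the strata on which $G$ has rank $0$ are also included in $M(G)$. They lie in $G^{-1}(0)$, so this makes no difference in Definition \ref{d:tame}.}
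\[
x\in M(G)\iff d_x\rho \text{ vanishes on } \ker d_x(G_{|V}).
\]

\begin{definition}\label{d:tame}\cite[Definition 4.4]{JT}
The germ $G$ is \emph{tame} with respect to $\bW$ if, as set germs at the origin,
\[
\overline{M(G)\m G^{-1}(0)}\cap G^{-1}(0)\subset\{0\}.
\]
\end{definition}

\section{The criterion for germ images}\label{s:crit}

\begin{theorem}\label{t:main}
Let $G:(\bR^m,0)\to(\bR^p,0)$, $m\ge p>1$, be a non-constant analytic map germ which is tame with respect to a stratification $\bW$.
\begin{enumerate}
\item[\rm(i)] Every closed union of strata has a well-defined image germ. In particular $G$ is a NMG, and $G(\overline W)$ is a well-defined set germ for every $W\in\bW$.
\item[\rm(ii)] If $\bW$ satisfies Whitney's condition {\rm(b)} at the points outside $G^{-1}(0)$, then $G(W)$ is a well-defined set germ for every $W\in\bW$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of (i) uses no Whitney condition at all. The additional hypothesis in (ii) holds automatically if $\Sing G\subset G^{-1}(0)$, since then only open strata meet the complement of $G^{-1}(0)$. In general it cannot be omitted, by Example \ref{ex:main}.
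\end{remark}

\subsection{Closed unions of strata}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(i)}]
Fix small radii $0<\e'<\e$. By tameness, the compact set $\overline{M(G)\m G^{-1}(0)}\cap\{\e'/2\le\rho\le\e\}$ misses $G^{-1}(0)$. So $\|G\|$ has a lower bound $\eta>0$ on it, which gives
\begin{equation}\label{eq:shell}
M(G)\cap\{\e'/2\le\rho\le\e\}\cap\{0<\|G\|<\eta\}=\emptyset .
\end{equation}

Let $K$ be a closed union of strata, and let $y\in G(K\cap B_\e)$ with $0<\|y\|<\eta$. Take a point $x$ of the closed set $K\cap G^{-1}(y)$ nearest to the origin. The stratum $V$ through $x$ lies in $K$, so $x$ minimises $\rho$ on $V\cap G^{-1}(y)$, and therefore $x\in M(G)$. Since $\rho(x)<\e$, \eqref{eq:shell} forces $\rho(x)<\e'$. Thus $y\in G(K\cap B_{\e'})$.

There remains the value $y=0$. For any set $K$, the condition $0\in G(K\cap B_\e)$ is monotone in $\e$, hence independent of $\e$ once $\e$ is small enough.
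\end{proof}

\subsection{Single strata}
The fibre $W\cap G^{-1}(y)$ need not have a point nearest to the origin. Instead we push towards the origin a small disc which crosses this fibre once, and we check that it keeps crossing it. We use two textbook facts.

\medskip
\noindent\emph{Thom's first isotopy lemma} (\cite[Ch.~II, (5.2)]{GWPL}, \cite[Part I, \S1.5]{GM}). Let $T$ be a closed subset of a manifold, partitioned into finitely many submanifolds which satisfy Whitney's condition (b). Let $\varphi$ be a smooth function on the manifold, with values in an open interval $I$. Assume that $\varphi_{|T}:T\to I$ is proper, and that $\varphi$ is a submersion on each stratum. Then, for any $r\in I$, there is a stratum-preserving homeomorphism $T\simeq(T\cap\varphi^{-1}(r))\times I$ over $I$.

\medskip
\noindent\emph{Homotopy invariance of the intersection number modulo $2$} (cf.\ \cite[Ch.~2, \S4]{GP}). Let $F$ be a closed submanifold of codimension $k$ of a manifold $W$. Let $D\subset W$ be a compact $k$-dimensional submanifold with boundary, which meets $F$ at exactly one point, transversally. Let $h_s:D\to W$, $s\in[0,1]$, be a continuous homotopy starting at the inclusion, with $h_s(\partial D)\cap F=\emptyset$ for all $s$. Then $h_1(D)$ meets $F$. (Otherwise a smooth approximation of the homotopy, transverse to $F$ and unchanged at $s=0$, would pull $F$ back to a compact curve with exactly one boundary point.)

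\medskip

The isotopy lemma does not apply directly to $G^{-1}(y)$, because the partition that $\bW$ induces on this fibre is not assumed to be Whitney regular. We apply it to a thin closed tube around the fibre. Such tubes are a classical device, see for instance \cite{Du}.

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(ii)}]
Take $\e'<\e$ and $\eta$ as in \eqref{eq:shell}. The value $0$ was dealt with above. So let $x\in W$ with $\e'\le\rho(x)<\e$, and assume that $y:=G(x)$ satisfies $0<\|y\|<\eta$. We must show that $F:=W\cap G^{-1}(y)$ meets $B_{\e'}$. Put
\[
I:=(\e'/2,\e),\qquad f:=\|G-y\|^2,\qquad k:=\rank G_{|W}.
\]

Choose a small closed $k$-disc $\Delta\subset W\cap\rho^{-1}(I)$ centred at $x$, which meets $F$ only at $x$, and transversally. By Sard's theorem there are arbitrarily small $\delta>0$ which are regular values of $f$ on $\Delta$ and on every stratum. Take one so small that $f>\delta$ on $\partial\Delta$, and that $f\le\delta$ implies $0<\|G\|<\eta$. Then $D:=\Delta\cap\{f\le\delta\}$ is a compact $k$-manifold, and $f=\delta$ on $\partial D$.

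The tube $T:=\rho^{-1}(I)\cap\{f\le\delta\}$ avoids $G^{-1}(0)$, and its boundary $\{f=\delta\}$ is transverse to $\bW$. Transverse intersections preserve condition (b) \cite[Ch.~I, \S1]{GWPL}. Hence the traces on $T$ of the sets $V\cap\{f<\delta\}$ and $V\cap\{f=\delta\}$, for $V\in\bW$, form a Whitney (b)-stratification of $T$. By \eqref{eq:shell}, at each point of $V\cap T$ there is a vector $\xi$ tangent to $V$ with $dG(\xi)=0$ and $d\rho(\xi)\ne0$. Since $df(\xi)=0$, this vector is tangent to the stratum of $T$ through that point. So the proper map $\rho:T\to I$ is a submersion on each stratum.

Trivialise $T$ over $I$ by the isotopy lemma, and contract $I$ to a point $r<\e'$. This gives a stratum-preserving homotopy $h_s:T\to T$ with $h_0=\mathrm{id}$ and $h_1(T)\subset B_{\e'}$. During the homotopy $D$ stays in $W$, and $\partial D$ stays in $\{f=\delta\}$, hence off $F$. By the invariance of the intersection number modulo $2$, the set $h_1(D)\subset B_{\e'}$ meets $F$.
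\end{proof}

\section{A tame map germ with a stratum having no germ image}\label{s:ex}

The example below satisfies all the hypotheses of \cite[Theorem 4.5]{JT} and contradicts its part (b), that is, assertion (B). One of its strata is a family of punctured circles. These collapse along a set chosen so that the cone of the blow-up appears in the image.

\begin{example}\label{ex:main}
On $\bR^7$ take coordinates $(z,v,w,u)$, where $z=(t,a,b,c)\in\bR^4$, and let
\[
G:(\bR^7,0)\to(\bR^4,0),\qquad G(z,v,w,u):=(a,b,c,u^2).
\]
Its singular locus is the hyperplane $H:=\{u=0\}$. Set
\[
q:=a^2t^2-b^2,\qquad R(z):=\Bigl(q+\sqrt{q^2+c^2}\Bigr)^2 .
\]
As a function of $(q,c)$, $R$ is homogeneous of degree $2$, smooth away from $(0,0)$, and non-decreasing in $q$. Therefore $R$ is a non-negative semi-algebraic function of class $C^1$ on $\bR^4$, with $R(z)=O(\|z\|^2)$ and $t\,\partial_tR\ge0$. It vanishes exactly on
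\[
Z:=\{c=0,\ |at|\le|b|\},
\]
and it is analytic outside $Z$. The complement of $Z$ is dense, and it meets each ball centred at $0$ in a connected set.

\medskip
\noindent\emph{The stratification.}
Let $\bW$ consist of the half-spaces $U_\pm:=\{\pm u>0\}$ and of the following four semi-algebraic subsets of $H$:
\[
\begin{aligned}
P&:=\{v=w=0\}, & W&:=\{v^2+w^2=Rv\}\m P,\\
W_-&:=\{v^2+w^2<Rv\},\qquad & W_+&:=\{v^2+w^2>Rv\}.
\end{aligned}
\]
Let $C$ be the circle $\{v^2+w^2=v\}\subset\bR^2$ with the origin removed. Then $W$ is an analytic submanifold, parametrised by
\begin{equation}\label{eq:param}
(\bR^4\m Z)\times C\longrightarrow W,\qquad (z,\gamma)\mapsto(z,R(z)\gamma,0).
\end{equation}
Over a point $z\notin Z$, the sets $W_-$ and $W_+$ are the inside and the outside of a circle of diameter $R(z)$. Over $z\in Z$, the first is empty and the second is the punctured plane. It follows that each of the six sets has connected trace on the neighbourhoods $\{\|z\|,\|(v,w)\|,|u|<\e\}$, for $\e$ small. The frontier condition holds, since
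\[
\overline W=W\cup P,\qquad \overline{W_\pm}=W_\pm\cup W\cup P,\qquad \overline{U_\pm}=U_\pm\cup H .
\]
The map $G$ is a submersion from $U_\pm$ to $\bR^4$, and from each of the other four strata to $\bR^3\times\{0\}$. For $W$ this is read off from \eqref{eq:param}.

\medskip
\noindent\emph{Whitney's condition {\rm(a)}.}
Since $U_\pm$ are open in $\bR^7$ and $W_\pm$ are open in $H$, only the pair $(W,P)$ has to be checked. Let $(z_n,R(z_n)\gamma_n,0)\in W$ tend to $(z,0,0)\in P$. For every $\xi\in\bR^4$, the vector
\[
\bigl(\xi,\ d_{z_n}R(\xi)\,\gamma_n,\ 0\bigr)
\]
is tangent to $W$ at the $n$-th point. If $R(z)>0$, then $\gamma_n\to0$. If $R(z)=0$, then $z$ is a minimum of the $C^1$ function $R$, so $d_{z_n}R\to0$, while $\|\gamma_n\|\le1$. In both cases these vectors tend to $(\xi,0,0)$. Thus every limit of the tangent spaces contains $P$, and $\bW$ is a stratification of $G$.

\medskip
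\noindent\emph{Tameness.}
The fibres of $G$ in $U_\pm$ and $W_\pm$ are open in affine spaces parallel to the $(t,v,w)$-space, and the fibres in $P$ are lines parallel to the $t$-axis. On these five strata the Milnor set is therefore given by $t=v=w=0$.

On $W$, the fibres are parametrised by $(t,\gamma)$, and
\[
\tfrac12\,\partial_t(\rho^2)=t+R\,\partial_tR\,\|\gamma\|^2 .
\]
Since $t\,\partial_tR\ge0$, this vanishes only for $t=0$. The only critical point of $\|\gamma\|^2$ on $C$ is $\gamma=(1,0)$. Altogether,
\[
M(G)=\{t=v=w=0\}\cup\{t=w=u=0,\ v=R\}.
\]
This set is closed. As $R=0$ on $G^{-1}(0)=\{a=b=c=u=0\}$, it meets $G^{-1}(0)$ only at the origin. So $G$ is tame.

\medskip
\noindent\emph{The image of $W$.}
Let $0<\e'<\e$ be arbitrary, and put $y_s:=(s,\e's,0,0)$ for $s>0$. A point of $W$ over $y_s$ has $c=0$ and $z\notin Z$, hence $|t|>\e'$. So $y_s\notin G(W\cap B_{\e'})$.

On the other hand, fix $t\in(\e',\e)$ and put $z_s:=(t,s,\e's,0)\notin Z$. The point $(z_s,R(z_s),0,0)$ lies in $W$, is sent to $y_s$, and tends to $(t,0,\dots,0)$ as $s\to0$. So $y_s\in G(W\cap B_\e)$ for all small $s$.

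Since $y_s\to0$, the germs of $G(W\cap B_\e)$ and $G(W\cap B_{\e'})$ are different. Hence $G(W)$ is not a well-defined set germ.
\end{example}

\begin{remark}
In this example $G(\overline W)$ and $G(\overline W\m W)=G(P)$ both have the germ $(\bR^3\times\{0\},0)$. They carry no information on $G(W)$, and this is why the recursion on closures in \cite{JT} cannot work.

As Theorem \ref{t:main}(ii) predicts, condition (b) fails for the pair $(W,P)$ at points outside $G^{-1}(0)$. Indeed, let $z\notin Z$ tend to any point of $Z$. The tangent space to $W$ at $(z,R(z),0,0)$ tends to $P\oplus\bR\,\partial_w$, whereas the secant joining this point to $(z,0,0,0)\in P$ has direction $\partial_v$.
\end{remark}

\end{document}
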